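\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\case}[1]{\par\medskip\noindent\textit{#1}\par\noindent}
\newcommand{\dia}{\draw (-.5,0) node{} -- (0,.35) node{} -- (.5,0) node{}
  -- (0,-.35) node{} -- cycle (0,.35)--(0,-.35);}
\newcommand{\bal}{\draw (0,0) node{} -- (.6,.45) node{} -- (.95,0) node{}
  -- (.6,-.45) node{} -- cycle (.6,.45) -- (.45,0) node{} -- (.6,-.45)
  (.45,0)--(.95,0);}

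\title{\textbf{Maximising $H$-Colourings of Cubic Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Write $\hom(G,H)$ for the number of $H$-colourings of a graph $G$, that is, the number of homomorphisms from $G$ to $H$.

We determine, for every $H$, the maximum of $\hom(G,H)^{1/|G|}$ over all cubic graphs $G$: it is attained by one of seven explicit graphs, the largest of which has $16$ vertices. This proves the cubic case of a conjecture of Sernau and Zhao.

We also show that the list is the smallest possible. Every finite list of connected cubic graphs with the same property contains all seven.
\end{abstract}

\section{Introduction}
Throughout, $G$ is a finite simple graph and $H$ is a finite graph in which loops are allowed. An \textit{$H$-colouring} of $G$ is a map $V(G)\to V(H)$ that sends edges to edges, and $\hom(G,H)$ is the number of such maps. Independent sets and proper $q$-colourings arise from particular choices of $H$.

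A basic extremal problem is to maximise $\hom(G,H)$ under a condition on the degrees of $G$. Its most studied form asks, for given $d$ and $H$, for the supremum of $\hom(G,H)^{1/|G|}$ over all $d$-regular graphs $G$ (see the survey of Zhao \cite{Z17}). Extending an argument of Kahn \cite{K01}, Galvin and Tetali \cite{GT04} showed that $K_{d,d}$ is optimal among bipartite graphs, whatever $H$ is. Sah, Sawhney, Stoner and Zhao \cite{SSSZ20} proved the same among triangle-free graphs.

When triangles are allowed, the answer depends on $H$. The graph $K_{d,d}$ remains optimal for independent sets \cite{Z10} and for proper colourings \cite{SSSZ20}; the cubic case of the latter is due to Davies, Jenssen, Perkins and Roberts \cite{DJPR18}. The clique $K_{d+1}$ is optimal for the Widom--Rowlinson model \cite{CPT17} and for positive semidefinite targets \cite{SSSZ20}. Galvin \cite{G13} conjectured that one of these two graphs is always optimal, and Engbers \cite{E15} made a corresponding conjecture for graphs of given minimum degree. Both are false. Sernau \cite{S18} disproved the first, and Guggiari and Scott \cite{GS} disproved the second for every minimum degree $\delta\geq3$. Further counterexamples to Galvin's conjecture were given by Cambie and Jooken \cite{CJ}.

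These examples left no candidate for a general answer. Sernau suggested that two graphs might be replaced by finitely many, and Zhao stated this as follows.

\begin{conjecture}[{\cite[Conjecture 2.9]{Z17}}]\label{conj:finite}
For each $d\geq3$ there is a finite set of $d$-regular graphs which, for every $H$, contains a graph maximising $\hom(G,H)^{1/|G|}$ over all $d$-regular graphs $G$.
\end{conjecture}
\noindent
Zhao also asked the weaker question of whether the supremum is always attained. As far as we know, neither statement has been established for any $d\geq3$.

In this paper we solve the problem completely for $d=3$. A \textit{diamond} is $K_4$ with an edge deleted, and its two vertices of degree $2$ are its \textit{tips}. A \textit{balloon} is $K_4$ with an edge subdivided once, and its vertex of degree $2$ is its \textit{hub}. We define five cubic graphs, indexed by their orders (see Figure \ref{fig:graphs}):
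\begin{itemize}
\item $F_6$ is the triangular prism;
\item $F_8$ consists of two diamonds and a matching from the tips of one to the tips of the other;
\item $F_{10}$ consists of two balloons and an edge between their hubs;
\item $F_{14}$ consists of a diamond, two balloons, and a matching from the two tips to the two hubs;
\item $F_{16}$ consists of three balloons and a further vertex joined to their hubs.
\end{itemize}
Put $\cF=\{K_4,\ K_{3,3},\ F_6,\ F_8,\ F_{10},\ F_{14},\ F_{16}\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}[every node/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}]
\begin{scope}[shift={(0,.55)}]\dia\end{scope}
\begin{scope}[shift={(0,-.55)}]\dia\end{scope}
\draw (-.5,.55)--(-.5,-.55) (.5,.55)--(.5,-.55);
\begin{scope}[shift={(4.7,1)}]\bal\end{scope}
\begin{scope}[shift={(3.9,1)},rotate=180]\bal\end{scope}
\draw (3.9,1)--(4.7,1);
\begin{scope}[shift={(4.3,-.8)}]\dia\end{scope}
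\begin{scope}[shift={(5.4,-.8)}]\bal\end{scope}
\begin{scope}[shift={(3.2,-.8)},rotate=180]\bal\end{scope}
\draw (3.2,-.8)--(3.8,-.8) (4.8,-.8)--(5.4,-.8);
\foreach \r in {90,210,330}{
\begin{scope}[shift={(9.2,-.1)},rotate=\r]
\draw (0,0) node{} -- (.6,0);
\begin{scope}[shift={(.6,0)}]\bal\end{scope}
\end{scope}}
\end{scope}
\node at (0,-1.6) {$F_8$};
\node at (4.3,.4) {$F_{10}$};
\node at (4.3,-1.6) {$F_{14}$};
\node at (9.2,-1.6) {$F_{16}$};
\end{tikzpicture}
\caption{The four largest members of $\cF$.}
\label{fig:graphs}
\end{figure}

\begin{theorem}\label{thm:main}
For every graph $H$ and every cubic graph $G$,
\[
\hom(G,H)^{1/|G|}\leq\max_{F\in\cF}\ \hom(F,H)^{1/|F|}.
\]
\end{theorem}
\noindent
This proves Conjecture \ref{conj:finite} for $d=3$. It shows that the supremum over cubic graphs is always attained, and that it can be computed in time polynomial in $|H|$. It also characterises the graphs $H$ for which $K_{3,3}$, or $K_4$, is optimal: in each case six explicit inequalities are necessary and sufficient. This answers \cite[Open Problem 1.13]{SSSZ20} for cubic graphs. As every member of $\cF$ has order dividing $1680$, we obtain the following exact result.

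\begin{corollary}
Let $n$ be a multiple of $1680$. For every $H$ there is an $F\in\cF$ such that $\frac{n}{|F|}F$ has the most $H$-colourings among all cubic graphs on $n$ vertices.
\end{corollary}

Our second result is that no member of $\cF$ can be omitted, or replaced by other graphs.

\begin{theorem}\label{thm:minimal}
Let $F\in\cF$, and let $\mathcal G$ be a finite set of connected cubic graphs, none isomorphic to $F$. Then there is a loopless graph $H$ such that $\hom(F,H)^{1/|F|}>\hom(G,H)^{1/|G|}$ for all $G\in\mathcal G$.
\end{theorem}
\noindent
In particular, graphs on $16$ vertices are needed. This refutes the speculation, recorded in \cite{Z17}, that an optimal $d$-regular graph always has at most $2d$ vertices.

The proof of Theorem \ref{thm:main} uses entropy. From a random $H$-colouring of $G$ we construct random $H$-colourings of the members of $\cF$ by taking conditionally independent copies, a technique familiar from the work of Kopparty and Rossman \cite{KR11} and Szegedy \cite{Sz}. The graph $F_8$ allows us to contract each triangle of $G$ that lies in no diamond, after which we would like to apply the triangle-free inequality of \cite{SSSZ20}. The difficulty is that contraction creates new $3$-cycles, which may cover the whole graph. We use $F_{14}$ to obtain a stronger estimate on one edge of each such cycle, and we extend the inequality of \cite{SSSZ20} to allow $3$-cycles with an edge of this kind.

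This extension is proved in Section \ref{sec:entropy}. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:minimal} in Section \ref{sec:minimal}.

\begin{convention}
We write $|G|$ for the number of vertices of $G$. All random variables take finitely many values, and $UV$ denotes the pair $(U,V)$. We write $h$ for entropy, $I$ for mutual information, and
\[
C(X_1,\dots,X_k)=\sum_{i=1}^k h(X_i)-h(X_1\cdots X_k)=\sum_{i=2}^k I(X_i;X_1\cdots X_{i-1})
\]
for total correlation. Replacing each $X_i$ by a function of $X_i$ does not increase $C$. The conditional version of any quantity, given $O$, is its average over the conditional distributions. To \textit{clone $U$ over $V$} is to add a variable $U'$ such that $U'V$ has the same law as $UV$, and $U'$ is conditionally independent of all existing variables given $V$.
\end{convention}

\section{An entropy inequality}\label{sec:entropy}
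We begin with a measure of the dependence between the ends of an edge whose degrees are $a$ and $b$.

\begin{definition}
Let $U,V$ be random variables and let $a,b\in\{1,2,3\}$. An \textit{array} is a family $U_1,\dots,U_b,V_1,\dots,V_a$ in which every $U_iV_j$ has the law of $UV$. Let $\kappa_{ab}(U;V)$ be the largest entropy of an array, divided by $ab$, and put
\[
J_{ab}(U;V)=\frac{h(U)}a+\frac{h(V)}b-\kappa_{ab}(U;V),\qquad
s_{ab}(U;V)=I(U;V)-J_{ab}(U;V).
\]
We write $J=J_{33}$ and $s=s_{33}$.
\end{definition}
\noindent
Thus $ab\,J_{ab}(U;V)$ is the least total correlation of an array, and $J_{ab}(U;V)=J_{ba}(V;U)$. Taking mixtures of arrays shows that $\kappa_{ab}$ is a concave function of the law of $UV$. By compactness it is upper semicontinuous.

Call $\bU=(U_1,\dots,U_b)$ a \textit{fan at $V$} if every $U_iV$ has the law of $UV$. An array has entropy at most $h(\bU)+\sum_jh(V_j\mid\bU)$, with equality if the $V_j$ are clones over $\bU$. Hence
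\begin{equation}\label{eq:fan}
\kappa_{ab}(U;V)=\max\Big\{\frac{h(\bU)}{ab}+\frac{h(V\mid\bU)}b\Big\},
\end{equation}
where the maximum is over all fans. For arbitrary $U_1,\dots,U_b,V$ we have
\begin{equation}\label{eq:identity}
\sum_iI(V;U_i)-I(V;\bU)=C(\bU)-C(\bU\mid V),
\end{equation}
so \eqref{eq:fan} may be rewritten as
\begin{equation}\label{eq:slack}
s_{ab}(U;V)=\frac1b\max\Big\{\Big(1-\frac1a\Big)C(\bU)-C(\bU\mid V)\Big\}.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold, where omitted arguments are $(U;V)$.
\begin{enumerate}
\item[(i)] $s_{1b}=0\leq\frac43s_{2b}\leq s_{3b}$. In particular, $J_{ab}$ is non-increasing in $a$ and in $b$.
\item[(ii)] $J_{22}\geq\frac34I$, and $J_{23},J_{32}\geq\frac23I$.
\item[(iii)] $J_{ab}(U;V)\leq J_{ab}(UZ;V)$.
\item[(iv)] $s(U;V)\leq s(UZ;V)\leq s(U;V)+\frac23I(Z;V\mid U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a fan with $C(\bU\mid V)=0$, so (i) follows from \eqref{eq:slack}. When $b=2$, \eqref{eq:identity} gives $C(\bU)-C(\bU\mid V)\leq I$. Hence $s_{a2}\leq\frac12(1-\frac1a)I$, which gives (ii) by symmetry. For (iii), delete the $Z$-coordinates from an array for $(UZ,V)$.

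For the first inequality in (iv), take an optimal fan $\bU$ at $V$. Given $\bU V$, choose $Z_1,Z_2,Z_3$ independently, with $Z_i$ following the law of $Z$ given that $UV$ takes the value $U_iV$. Replacing each $U_i$ by $U_iZ_i$ leaves $C(\bU\mid V)$ unchanged and does not decrease $C(\bU)$, so \eqref{eq:slack} applies. For the second, deleting the $Z$-coordinates from an array loses entropy at most $3h(Z\mid UV)$. Therefore $J(UZ;V)\geq J(U;V)+\frac13I(Z;V\mid U)$, which is the required inequality.
\end{proof}
\noindent
We will need the following theorem of Sah, Sawhney, Stoner and Zhao.

\begin{theorem}[{\cite[Theorem 1.12]{SSSZ20}}]\label{thm:sssz}
Let $N$ be a triangle-free graph without isolated vertices. Give each vertex $p$ a finite set $\Omega_p$ and each edge $pq$ a function $f_{pq}:\Omega_p\times\Omega_q\to[0,\infty)$. Then
\[
\sum_{x\in\prod_p\Omega_p}\ \prod_{pq\in E(N)}f_{pq}(x_p,x_q)\leq\prod_{pq\in E(N)}\|f_{pq}\|_{d(p)d(q)},
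\]
where $\|f\|_{ab}=\big(\sum_{u_1,\dots,u_b,v_1,\dots,v_a}\prod_{i,j}f(u_i,v_j)\big)^{1/(ab)}$.
\end{theorem}
\noindent
We use it in a dual form, in the manner of Carlen and Cordero-Erausquin \cite{CC09}.

\begin{lemma}\label{lem:dual}
Let $N$ be a triangle-free graph of maximum degree at most $3$, with a random variable $X_p$ at each vertex. Then
\[
\sum_{pq\in E(N)}J_{d(p)d(q)}(X_p;X_q)\leq C(X_p:p\in V(N)).
\]
\end{lemma}

\begin{proof}
We may discard isolated vertices. The Gibbs variational principle states that $\log\sum_ye^{g(y)}$ is the maximum of $h(Y)+\E g(Y)$, attained when the law of $Y$ is proportional to $e^g$. For the sum defining $\|e^g\|_{ab}$ this law is that of an array, by symmetry. Hence
\[
\log\|e^g\|_{ab}=\max\{\kappa_{ab}(U;V)+\E g(U,V)\},
\]
where the maximum is over all laws of $UV$. As $\kappa_{ab}$ is concave and upper semicontinuous, convex duality gives $\kappa_{ab}(U;V)=\inf_g\{\log\|e^g\|_{ab}-\E g(U,V)\}$.

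By the variational principle and Theorem \ref{thm:sssz}, any real functions $g_{pq}$ satisfy
\[
h(X)\leq\sum_{pq}\big(\log\|e^{g_{pq}}\|_{d(p)d(q)}-\E g_{pq}(X_p,X_q)\big).
\]
Taking infima gives $h(X)\leq\sum_{pq}\kappa_{d(p)d(q)}(X_p;X_q)$, as required.
\end{proof}

\begin{lemma}\label{lem:star}
For all random variables $V,U_1,U_2,U_3$ and all $b\in\{2,3\}$,
\begin{enumerate}
\item[(i)] $J(V;U_1)+J(V;U_2)+J(V;U_3)\leq I(V;U_1U_2U_3)+\frac13C(U_1,U_2,U_3)$;
\item[(ii)] $J_{2b}(V;U_1)+J_{2b}(V;U_2)\leq I(V;U_1U_2)+\frac1bI(U_1;U_2)$;
\item[(iii)] $s(V;U_1)+\frac12s(V;U_2)\geq\frac23I(U_1;U_2)-I(U_1;U_2\mid V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:dual} to $K_{3,3}$, with $U_1,U_2,U_3$ on one side and three clones of $V$ over $U_1U_2U_3$ on the other. Part (ii) follows in the same way from $K_{2,b}$.

By \eqref{eq:identity}, part (i) says that $\sum_is(V;U_i)\geq\frac23C(\bU)-C(\bU\mid V)$. Take $U_3$ to be a clone of $U_1$ over $VU_2$. Then $C(\bU)\geq2I(U_1;U_2)$ and $C(\bU\mid V)=2I(U_1;U_2\mid V)$, which proves (iii).
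\end{proof}
\noindent
The next lemma describes the effect of conditioning. Its second part is an entropy counterpart of the vertex-removal step in the proof of Theorem \ref{thm:sssz}.

\begin{lemma}\label{lem:condition}
For all random variables $U,V,O$,
\begin{enumerate}
\item[(i)] $J_{ab}(U;V)\leq J_{ab}(U;V\mid O)+\frac1aI(U;O)+\frac1bI(V;O)$;
\item[(ii)] $J_{ab}(U;V)\leq J_{a-1,b}(U;V\mid O)+\frac1{a-1}s_{a3}(U;O)+\frac1bI(V;O)$, if $a\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the concavity of $\kappa_{ab}$. For (ii), choose for each value of $O$ a fan attaining $\kappa_{a-1,b}$ in \eqref{eq:fan} for the conditional law of $UV$. The resulting $\bU$ is a fan at $V$ and also a fan at $O$. Since $h(V\mid\bU O)\leq h(V\mid\bU)$,
\begin{align*}
\kappa_{a-1,b}(U;V\mid O)-\kappa_{ab}(U;V)
&\leq\frac{h(\bU\mid O)}{(a-1)b}-\frac{h(\bU)}{ab}\\
&=\frac{h(U\mid O)}{a-1}-\frac{h(U)}a+\frac{(1-\frac1a)C(\bU)-C(\bU\mid O)}{(a-1)b}.
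\end{align*}
By \eqref{eq:slack}, the last term is at most $s_{ab}(U;O)/(a-1)\leq s_{a3}(U;O)/(a-1)$. Rearranging gives (ii).
\end{proof}
\noindent
We can now extend Lemma \ref{lem:dual} to graphs containing $3$-cycles.

\begin{proposition}\label{prop:network}
Let $N$ be a simple graph of maximum degree at most $3$ whose $3$-cycles are $o_it_iv_i$ $(1\leq i\leq k)$. Suppose that these are vertex-disjoint, that every $o_i$ and $t_i$ has degree $3$, and that
\begin{equation}\label{eq:order}
\text{$o_i$ is adjacent to neither $o_j$ nor $t_j$ whenever $i<j$.}
\end{equation}
Let each vertex $p$ carry a random variable $X_p$, where $X_{t_i}$ is a pair $(x_i,z_i)$. For an edge $e$ at $p$, put $X^e_p=X_p$, with two exceptions: $X^e_{t_i}=z_i$ if $e=t_iv_i$, and $X^e_{t_i}=x_i$ if $e$ leaves the cycle $o_it_iv_i$. Give the edge $o_it_i$ the value
\[
\tfrac23I(X_{o_i};X_{t_i})-\tfrac12s(x_i;z_i),
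\]
and give every other edge $e=pq$ the value $J_{d(p)d(q)}(X^e_p;X^e_q)$. Then the sum of all the values is at most $C(X_p:p\in V(N))$.
\end{proposition}

\begin{proof}
We use induction on $k$; the case $k=0$ is Lemma \ref{lem:dual}. Let $O=X_{o_1}$. By \eqref{eq:order}, the graph $N-o_1$ satisfies the hypotheses with $k-1$ cycles. Define the \textit{new value} of an edge to be its value in $N-o_1$ conditional on $O$, or zero if the edge meets $o_1$. By induction, the new values sum to at most $C(X_p:p\neq o_1\mid O)$. Moreover,
\[
C(X_p:p\in V(N))=C(X_p:p\neq o_1\mid O)+\sum_{p\neq o_1}I(X_p;O).
\]
It is therefore enough to bound the decrease in the value of each edge by charges to its ends other than $o_1$, so that each $p$ is charged at most $I(X_p;O)$ in total.

An edge at $o_1$ charges its whole value to its other end. Next consider an edge which avoids $o_1$ and is not of the form $o_jt_j$. If neither end is adjacent to $o_1$, use Lemma \ref{lem:condition}(i). If exactly one end is, use Lemma \ref{lem:condition}(ii) with $U$ at that end. The only edge with both ends adjacent to $o_1$ is $v_1t_1$, and here we use Lemma \ref{lem:condition}(ii) with $U$ at $v_1$. In each case the two error terms are charged to the corresponding ends, and the conditional term is at most the new value. (At $t_1$ this uses Lemma \ref{lem:basic}(i) and (iii), as $t_1$ now has degree $2$ and both its edges use $X_{t_1}$.)

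It remains to treat $o_jt_j$ for $j>1$. By \eqref{eq:identity}, conditioning on $O$ decreases any $I(U;V)$ by $I(U;O)+I(V;O)-I(UV;O)$, which is at most $\frac12I(U;O)+\frac12I(V;O)$. The same identity and Lemma \ref{lem:condition}(i) give
\[
s(x_j;z_j\mid O)-s(x_j;z_j)\leq I(X_{t_j};O)-\tfrac23I(x_j;O)-\tfrac23I(z_j;O).
\]
So this edge may charge $\frac13I(X_{o_j};O)$ to $o_j$, and $\frac56I(X_{t_j};O)-\frac13I(x_j;O)-\frac13I(z_j;O)$ to $t_j$.

We now add up the charges. For $j>1$, the vertex $t_j$ is charged $\frac56I(X_{t_j};O)$. Any other non-neighbour $p$ of $o_1$ is charged $I(X_p;O)/d(p)$ by each of its edges. A neighbour $p\neq t_1$ of degree $a$ is charged $J_{a3}(X_p;O)+s_{a3}(X_p;O)=I(X_p;O)$. Finally, writing $x=x_1$ and $z=z_1$, the vertex $t_1$ is charged
\[
\tfrac23I(xz;O)-\tfrac12s(x;z)+\tfrac13I(z;O)+\tfrac12s(x;O).
\]
Lemma \ref{lem:basic}(iv) gives $s(O;x)\leq s(Oz;x)\leq s(z;x)+\frac23I(O;x\mid z)$, so this charge is at most
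\[
\tfrac23I(xz;O)+\tfrac13I(z;O)+\tfrac13I(x;O\mid z)=I(xz;O).\qedhere
\]
\end{proof}
\noindent
Condition \eqref{eq:order} can always be arranged, however the vertices $t_i$ are prescribed.

\begin{lemma}\label{lem:order}
Suppose that we are given vertex-disjoint $3$-cycles in a multigraph, and that each of their vertices lies in exactly one edge leaving its cycle. Mark one vertex of each cycle. Then the cycles can be listed as $o_it_iv_i$ $(1\leq i\leq k)$, with $t_i$ marked, so that \eqref{eq:order} holds.
\end{lemma}

\begin{proof}
Call the unmarked vertices of the cycles \textit{free}. Form a multigraph $M$ whose vertices are the given cycles, with an edge for each edge joining free vertices of different cycles. Each component of $M$ is a cycle or a path, possibly trivial. We will select one free vertex from each $3$-cycle so that every edge of $M$ has exactly one selected end. On a cycle of $M$, orient the edges cyclically and select their tails. A path of $M$ has exactly two \textit{spare} free vertices, which lie in no edge of $M$. We can select either one of these and not the other, by orienting the path towards it and again selecting tails.

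Now form a digraph $D$ on the $3$-cycles, with an arc for each edge from a free vertex of one to the marked vertex of another. Every arc starts at a spare vertex. All in-degrees are at most $1$, so the directed cycles of $D$ are disjoint. Each has at least two arcs, while at most two arcs start in any path component of $M$. By Hall's theorem we can choose one arc from each directed cycle so that the chosen arcs start in different components of $M$. Make the selection so that no chosen arc starts at a selected vertex.

The arcs which do start at selected vertices form an acyclic digraph. Order the $3$-cycles so that all these arcs point backwards, and let the $o_i$ be the selected vertices.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $\lambda=\max_{F\in\cF}\hom(F,H)^{1/|F|}$. We may assume that $G$ is connected, that $G$ is neither $K_4$ nor $F_6$, and that $\hom(G,H)>0$. Then $H$ has an edge, so $\lambda>0$.

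Given a random $H$-colouring of a graph $F$, not necessarily uniform, we use the same symbol for a vertex and for its colour. For an edge $uv$, put
\[
\omega(uv)=\tfrac13h(u)+\tfrac13h(v)-\tfrac23\log\lambda,\qquad
\rho(uv)=\tfrac12\big(\omega(uv)-I(u;v)\big).
\]
The \textit{excess} of the random colouring is $\sum_{e\in E(F)}\omega(e)-C(v:v\in V(F))$. When $F$ is cubic, this is the entropy of the colouring minus $|F|\log\lambda$. Hence
\begin{equation}\label{eq:excess}
\text{every random $H$-colouring of a member of $\cF$ has excess at most $0$.}
\end{equation}
Suppose that two randomly coloured graphs each have a vertex whose colour follows the same law. We can \textit{glue} them by identifying these vertices and making the two colourings conditionally independent given the common colour. The excesses then add.

From now on $G$ carries a uniformly random $H$-colouring. Our aim is to show that its excess is at most $0$.

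\begin{definition}
Since $G$ is connected and $G\neq K_4$, its vertex set is partitioned into diamonds, triangles lying in no diamond, and single vertices lying in no triangle. We call these parts \textit{nodes}, and refer to the three types as \textit{diamonds}, \textit{triangles} and \textit{singles}. An edge between two nodes is a \textit{link}. The nodes and links form a connected loopless multigraph $\Gamma$, in which diamonds have degree $2$ and all other nodes have degree $3$.

The tips of a diamond are its \textit{apexes}, and the edge joining its other two vertices is its \textit{base}. To \textit{split} a triangle is to designate one of its vertices as its apex and the opposite edge as its base. The \textit{port} of a link at an end $w\in V(G)$ is the base of the node containing $w$ if $w$ is an apex, and is $w$ itself otherwise. For a node $p$, let $X_p$ be the tuple of colours of its vertices other than apexes.
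\end{definition}
\noindent
We will decide later which triangles to split. Let $e$ be a link with ports $P$ and $Q$, and let $A_e$ be the set of its ends which are apexes. Write $y_xz_x$ for the base belonging to an apex $x$. The \textit{cost} of $e$ is
\[
c(e)=\omega(e)+\sum_{x\in A_e}\big(\omega(xy_x)+\omega(xz_x)+\rho(y_xz_x)-h(x)\big)+h(A_e\mid PQ).
\]
For $w\in V(G)$, consider all random $H$-colourings of a balloon in which the colour of the hub has the law of $w$. Let $\beta(w)$ be their largest excess if this is positive, and $0$ otherwise. Let $\beta_e$ be the sum of $\beta(w)$ over the ends $w\notin A_e$ of $e$.

\begin{lemma}\label{lem:cost}
Every edge $yz$ of $G$ satisfies
\begin{equation}\label{eq:rho}
\omega(yz)\leq J(y;z),\qquad\rho(yz)\leq-\tfrac12s(y;z),\qquad\rho(yz)\leq-\tfrac12\big(\beta(y)+\beta(z)\big).
\end{equation}
Moreover, let $e$ be a link with ports $P,Q$, and write $I=I(P;Q)$.
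\begin{enumerate}
\item[(i)] We have $c(e)\leq I-\beta_e$.
\item[(ii)] If $e$ has an apex, then $c(e)\leq\frac12I+\frac12\beta_e$ and $c(e)\leq\frac23I$.
\item[(iii)] If $e$ has no apex, then $c(e)+\frac14\beta_e\leq\frac34J(P;Q)+\frac14I$.
\item[(iv)] Give the ends of $e$ labels $a,b\in\{1,2,3\}$, where an apex has label at most $2$. Put $\gamma(w)=1,\frac14,0$ according as $w$ has label $1,2,3$. Then
\[
c(e)+\sum_{w\in e\setminus A_e}\gamma(w)\beta(w)\leq J_{ab}(P;Q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An array for $(y,z)$ with $a=b=3$ is a random $H$-colouring of $K_{3,3}$, so \eqref{eq:excess} gives the first two inequalities in \eqref{eq:rho}. The third says that $\omega(yz)-I(y;z)+\beta(y)+\beta(z)\leq0$, and it follows from the first if $\beta(y)=\beta(z)=0$. If both are positive, glue optimal balloons to both ends of the edge $yz$; this gives a colouring of $F_{10}$. If only $\beta(y)$ is positive, glue an optimal balloon at $y$, and glue three copies of the result together at $z$; this gives a colouring of $F_{16}$. In either case we apply \eqref{eq:excess}. We have also proved (i) when $e$ has no apex, and (iii) follows by taking a convex combination.

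Suppose that $e=xx'$ has two apexes. Cloning the pair $xx'$ over $PQ$ gives a colouring of $F_8$ with excess $2c(e)-I$. This proves (i) and (ii) in this case.

Suppose that $e=xw$ has the single apex $x$, with base $P=yz$. Then
\[
c(e)=\omega(xw)+\omega(xy)+\omega(xz)+\rho(yz)-I(x;Pw).
\]
Cloning $x$ over $Pw$ gives a balloon with hub $w$ and excess $2c(e)-I$. Hence $2c(e)-I\leq\beta(w)$, which is the first part of (ii), and which implies (i) if $\beta(w)=0$. Cloning the pair $xw$ over $P$ instead gives a diamond with a pendant edge at each tip, of excess $2c(e)-2I$. If $\beta(w)>0$, glue optimal balloons at both copies of $w$. This gives a colouring of $F_{14}$, so $2c(e)-2I+2\beta(w)\leq0$, which is (i). Adding (i) to $2c(e)\leq I+\beta(w)$ gives $c(e)\leq\frac23I$.

For (iv), if some label is $1$ then $J_{ab}=I$ and we use (i). Otherwise we use Lemma \ref{lem:basic}(i) and (ii), as follows. Suppose first that $e$ has no apex. The case $a=b=3$ is in \eqref{eq:rho}, and in the other cases (iii) suffices, because $I-\frac34s\leq J_{ab}$. Now suppose that $e$ has an apex, whose label must be $2$. If the other label is $3$, then $c(e)\leq\frac23I\leq J_{ab}$. If it is $2$, then (i) and (ii) give $c(e)+\frac14\beta_e\leq\frac34\cdot\frac23I+\frac14I\leq J_{22}$.
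\end{proof}

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item[(i)] If $xyz$ is a $3$-cycle of $G$, then $\omega(xy)+\omega(yz)+\omega(zx)\leq C(x,y,z)$.
\item[(ii)] If $yzz'y'$ is a $4$-cycle of $G$, then
\[
\omega(yy')+\omega(zz')+\rho(yz)+\rho(y'z')\leq J_{22}(yz;y'z').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta$ be the excess of $xyz$. By gluing, join $xyz$ to a copy $x'y'z'$ by an edge $xy'$ whose colours have the law of $xy$. The resulting graph has excess $2\eta+2\rho(xy)$. Put $P=yz$ and $Q=x'z'$, and clone the pair $xy'$ over $PQ$. This gives a colouring of $F_8$ with excess
\[
2\big(2\eta+2\rho(xy)\big)-2\rho(yz)-2\rho(xz)+I(P;Q).
\]
Hence $2\eta\leq\rho(yz)+\rho(xz)-2\rho(xy)$. Summing over the cyclic permutations of $x,y,z$ gives $\eta\leq0$.

(ii) An optimal array for $(yz,y'z')$ with $a=b=2$ is a colouring of the cube. Its total correlation is $2I(y;z)+2I(y';z')+4J_{22}(yz;y'z')$, so its excess is four times the left side of (ii) minus four times the right side. The cube is triangle-free and each of its edges satisfies $\omega\leq J$, so this excess is at most $0$ by Lemma \ref{lem:dual}.
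\end{proof}
\noindent
No port contains an apex, and each apex lies on exactly one link. The entropy of the colouring of $G$ is therefore at most $h(X_p:p\in V(\Gamma))+\sum_eh(A_e\mid PQ)$. For each base $yz$ we have $\omega(yz)-I(y;z)=2\rho(yz)$. In a diamond both terms $\rho(yz)$ are included in the costs of links, while in a split triangle one is left over. Applying Lemma \ref{lem:contract}(i) to the unsplit triangles, we find that the excess of $G$ is at most
\begin{equation}\label{eq:phi}
\Phi=\sum_{\text{links }e}c(e)+\sum_{\text{split triangles}}\rho(\text{base})-C(X_p:p\in V(\Gamma)).
\end{equation}
This holds however the triangles are split. We write $p$ in place of $X_p$ when no confusion can arise.

We will use two facts which follow from the definition of the nodes. A $3$-cycle of $\Gamma$ cannot consist of three singles. Also, if two nodes of degree $3$ are joined by more than one link, then both are triangles. In particular $\Gamma$ has no triple link, since $G\neq F_6$.

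One possibility for $\Gamma$ needs separate treatment.

\begin{lemma}\label{lem:K4}
If $\Gamma=K_4$, then the excess of $G$ is at most $0$.
\end{lemma}

\begin{proof}
At least two nodes are triangles, say $xyz$ and $x'y'z'$. Call the other nodes $A$ and $D$. Label the vertices so that $xx'$ is a link, $y$ and $y'$ are linked to $A$, and $z$ and $z'$ are linked to $D$. Split just these two triangles, with apexes $x$ and $x'$, and write $S=yz$, $S'=y'z'$ and $Y=yy'$.

The link $xx'$ costs at most $\frac12I(S;S')$. By \eqref{eq:rho} and Lemmas \ref{lem:basic}(iii) and \ref{lem:star}(i), the links at $A$ cost at most
\[
I(A;YD)+\tfrac13I(y;y')+\tfrac13I(D;Y)
\]
in total. By Lemmas \ref{lem:condition}(ii) and \ref{lem:basic}, the link from $z$ to $D$ costs at most
\begin{align*}
J(z;D)&\leq J_{23}(z;D\mid Y)+\tfrac12s(z;Y)+\tfrac13I(D;Y)\\
&\leq J_{22}(z;D\mid Y)+\tfrac12s(z;y)+\tfrac13I(z;y'\mid y)+\tfrac13I(D;Y),
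\end{align*}
and $\frac12s(z;y)+\rho(yz)\leq0$. The symmetric bound holds for $z'$. By Lemma \ref{lem:star}(ii), the two terms $J_{22}$ sum to at most $I(D;zz'\mid Y)+\frac12I(z;z'\mid Y)$. Since
\[
I(S;S')=I(y;y')+I(z;y'\mid y)+I(z';y\mid y')+I(z;z'\mid Y),
\]
the two sums in \eqref{eq:phi} total at most $I(S;S')+I(D;SS')+I(A;YD)\leq C(S,S',D,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Gamma\neq K_4$. Call a cycle of $\Gamma$ \textit{short} if it has length $2$ or $3$. A \textit{cluster} is a component of the union of the short cycles. Two cycles of $\Gamma$ with a common node have a common link, as all degrees are at most $3$. It follows that each cluster is one of the following:
\begin{itemize}
\item a double link;
\item a $3$-cycle;
\item a $3$-cycle with one link doubled;
\item $K_4^-$, which has two adjacent \textit{middle} nodes and two non-adjacent \textit{outer} nodes.
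\end{itemize}
Each node of a cluster has at most one link leaving the cluster.

We will modify the clusters one at a time to obtain a graph to which Proposition \ref{prop:network} applies. A triangle is split only when we say so. We keep track of the expression \eqref{eq:phi}, and check that no modification decreases it. There are two ways in which the last term changes. If we \textit{merge} nodes $p_1,\dots,p_r$ into one node carrying all their variables, then the total correlation falls by $C(p_1,\dots,p_r)$. If we \textit{delete} them, it falls by at least $C(p_1,\dots,p_r)+I(p_1\cdots p_r;Z)$, for any function $Z$ of the remaining variables. In either case we may discard terms from the two sums in \eqref{eq:phi} whose total is at most this amount.

\case{Case 1: The cluster is a double link between triangles, or is $K_4^-$ with singles as middle nodes and triangles as outer nodes.}
Split both triangles, putting the apexes on the links that leave the cluster. In the case of a double link, the two bases and the two links form a $4$-cycle of $G$. By Lemma \ref{lem:contract}(ii), we may replace the two links and the two terms $\rho$ by one link, whose cost is $J_{22}$ of the two bases.

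In the case of $K_4^-$, merge the middle nodes $y$ and $z$. The link between them costs $I(y;z)+2\rho(yz)$, and we discard $I(y;z)$. Now make the same replacement on each side of the new node, using one term $\rho(yz)$ for each. The cluster becomes a path on three nodes.

\case{Case 2: The cluster contains a diamond, or is a $3$-cycle with one link doubled.}
If it is a $3$-cycle with one link doubled, treat the double link as in Case 1, with the apexes on the links to the third node. We will then delete the path formed by these two triangles. Otherwise we will delete the diamonds of the cluster, keeping one if every node is a diamond.

In both situations the nodes to be deleted form paths with one or two nodes. Each path is attached to the remaining nodes by two links, whose ends on the path are apexes. A remaining node loses at most two links. If a triangle loses one link, we split it with its apex on that link. If it loses two, we split it with its apex on the third.

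Consider one of the paths, and let $Z$ be the tuple of all remaining variables. If the path has two nodes $p_1,p_2$, then the link between them costs at most $I(p_1;p_2)$. By Lemma \ref{lem:cost}(ii), an attaching link $e$ at $p_i$ costs at most $\frac12I(p_i;Z)+\frac12\beta_e$. So we may delete the path and its links, provided that we account for a \textit{debt} of $\frac12\beta(w)$ at each non-apex end $w$ of each attaching link.

If $w$ lies in a triangle, then this triangle has lost two links, and $w$ lies in its base. By \eqref{eq:rho}, its term $\rho$ cancels both debts. Otherwise $w$ is a single, with $a\in\{1,2\}$ remaining links and total debt $\frac12(3-a)\beta(w)$. We share this equally among the remaining links. The cost of each rises by $\beta(w)$ if $a=1$ and by $\frac14\beta(w)$ if $a=2$, which are the amounts allowed in Lemma \ref{lem:cost}(iv).

A short cycle survives only if the cluster is $K_4^-$ with exactly one diamond, which must be an outer node. The surviving $3$-cycle contains a triangle. If a middle node is a triangle, then it has been split with its apex off this cycle. If not, the remaining outer node is a triangle, and we split it with its apex off the cycle. Thus the cycle consists of a split triangle with base $yz$, whose term $\rho(yz)$ is unused, a node $U$ linked to $y$, and a node $V$ linked to $z$. None of its three links has an apex. By Lemmas \ref{lem:cost}(iii) and \ref{lem:basic}(iii), their costs (including debts) and $\rho(yz)$ sum to at most
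\begin{equation}\label{eq:square}
I(U;y)+I(V;z)+I(U;V)-\tfrac34\big(s(U;y)+s(V;z)+s(U;V)\big)-\tfrac12s(y;z).
\end{equation}
Apply Lemma \ref{lem:star}(iii) at $V$ in both orders, and once at $y$. This gives
\begin{align*}
\tfrac34\big(s(V;U)+s(V;z)\big)&\geq\tfrac23I(U;z)-I(U;z\mid V),\\
\tfrac12s(y;U)+\tfrac14s(y;z)&\geq\tfrac13I(U;z)-I(U;z\mid y).
\end{align*}
By \eqref{eq:identity}, the expression \eqref{eq:square} is therefore at most $I(U;yz)+I(V;Uz)\leq C(yz,U,V)$. We merge the three nodes into one node of degree $1$ and discard these terms.

\case{Case 3: The cluster is $K_4^-$, it contains no diamond, and some middle node is a triangle.}
Let this triangle be $xyz$, let $B$ be the other middle node, and let $A$ and $D$ be the outer nodes. Label the vertices so that $x,y,z$ are linked to $B,A,D$ respectively. Split $xyz$ with apex $y$, and write $S=xz$ and $Y=Ax$.

The link at $y$ costs at most $\frac23I(A;S)$. By Lemma \ref{lem:star}(i), the links at $B$ cost at most $I(B;YD)+\frac13I(A;x)+\frac13I(D;Y)$ in total. The cost of the link at $z$, together with $\rho(xz)$, is at most
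\begin{align*}
I(D;z)-s(z;D)-\tfrac12s(z;x)
&\leq I(D;z)-s(z;D)-\tfrac12s(z;Y)+\tfrac13I(A;z\mid x)\\
&\leq I(D;AS)-\tfrac23I(D;Y)+\tfrac13I(A;z\mid x),
\end{align*}
by Lemmas \ref{lem:basic}(iv) and \ref{lem:star}(iii). These three bounds sum to
\[
I(A;S)+I(D;AS)+I(B;YD)-\tfrac13I(D;Y)\leq C(A,S,D,B)-\tfrac13I(A;D).
\]
Deleting the middle nodes lowers the total correlation by at least $C(A,S,D,B)-I(A;D)$. We may therefore delete them, and replace the five links and $\rho(xz)$ by a new link $AD$ of cost $\frac23I(A;D)$. This cost is at most $J_{22}(A;D)$.

The new link lies on a short cycle only if $A$ and $D$ have a common neighbour $p$ outside the cluster. Such a node has two links that lie in no cluster, so it belongs to no cluster itself. By Lemmas \ref{lem:cost}(iv) and \ref{lem:star}(ii), these two links cost at most
\[
J_{23}(p;A)+J_{23}(p;D)\leq I(p;AD)+\tfrac13I(A;D).
\]
The three links of the cycle thus cost at most $C(A,D,p)$. We discard them and merge $A$, $D$ and $p$ into one node of degree at most $1$.

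\case{Case 4: The cluster is a $3$-cycle containing no diamond.}
We keep these cycles. Mark a triangle in each of them, and apply Lemma \ref{lem:order} to list them as $o_it_iv_i$. Split $t_i$ with its apex on the link to $o_i$, and write its base as $x_iz_i$, where $z_i$ is linked to $v_i$. By Lemma \ref{lem:cost}(ii) and \eqref{eq:rho},
\begin{equation}\label{eq:special}
c(o_it_i)+\rho(x_iz_i)\leq\tfrac23I(X_{o_i};X_{t_i})-\tfrac12s(x_i;z_i).
\end{equation}

\medskip
By the two facts stated before Lemma \ref{lem:K4}, these cases cover all clusters. Let $N$ be the resulting graph. Case 1 does not shorten any cycle that leaves the cluster, and Case 2 creates no cycle. The only new short cycles in Case 3 have been merged. Hence $N$ is simple, and its $3$-cycles are exactly those of Case 4. Their nodes still have degree $3$, and they satisfy \eqref{eq:order}.

We compare the remaining terms of $\Phi$ with the values in Proposition \ref{prop:network}. For the links $o_it_i$ we have \eqref{eq:special}. Each surviving link created in Case 1 or Case 3 joins nodes $p,q$ of degree $2$, and costs at most $J_{22}(X_p;X_q)$. For every other link, label each end by the degree of its node in $N$. An apex on such a link has label at most $2$. By Lemma \ref{lem:cost}(iv), the cost of the link, including debts, is at most $J_{d(p)d(q)}$ of its ports. By Lemma \ref{lem:basic}(iii), this is at most its value. Any unused term $\rho$ is non-positive.

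Proposition \ref{prop:network} now gives $\Phi\leq0$. The uniform colouring of $G$ therefore has excess at most $0$, which means that $\log\hom(G,H)\leq|G|\log\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:minimal}}\label{sec:minimal}
It is convenient to work with \textit{weighted} graphs $H$, which have positive vertex weights and non-negative edge weights (a non-edge has weight $0$). The weight of a map $V(G)\to V(H)$ is the product of the weights of the images of the vertices and edges of $G$, and $\hom(G,H)$ is the total weight of all maps. Unspecified weights are $1$.

Rescaling all vertex weights, or all edge weights, multiplies $\hom(G,H)^{1/|G|}$ by the same factor for every cubic $G$. We may thus regard the vertex weights as a probability distribution and the edge weights as probabilities. The homomorphism densities of large random simple graphs sampled from $H$ converge almost surely to those of $H$ \cite{LS06}. Consequently Theorem \ref{thm:main} holds for weighted graphs, and it suffices to prove Theorem \ref{thm:minimal} with a weighted graph $H$.

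\begin{lemma}\label{lem:examples}
For each $F\in\cF$ there is a weighted graph $H$ for which $F$ is the only member of $\cF$ maximising $\hom(F,H)^{1/|F|}$.
\end{lemma}

\begin{proof}
For $K_4$ take two disjoint loops, and for $K_{3,3}$ take $K_2$. The remaining examples will admit no colouring of $K_4$.

Let $t(F)$ be the number of $3$-cycles in $F$. Let $W_\varepsilon$ have vertices $\pm1$, each of weight $\frac12$, and edge weights $1+\varepsilon ij$. Expanding the product over the edges of $F$, only subgraphs with all degrees even contribute, so $\hom(F,W_\varepsilon)=1+t(F)\varepsilon^3+O(\varepsilon^4)$. Recall that $\hom(F,\cdot)$ is multiplicative under tensor products. Given $\zeta\geq1$, taking the product of $H$ with $\lfloor\varepsilon^{-3}\log\zeta\rfloor$ copies of $W_\varepsilon$ multiplies $\hom(F,H)$ by a factor which tends to $\zeta^{t(F)}$ as $\varepsilon\to0$. It is therefore enough to choose $H$ and $\zeta$ so that the required graph is the only member of $\cF$ maximising
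\begin{equation}\label{eq:score}
\big(\zeta^{t(F)}\hom(F,H)\big)^{1/|F|}.
\end{equation}

Let $R$ be a large integer. First let $H_1$ consist of $R$ disjoint copies of $K_3$, and take $\zeta=R^\alpha$. Every $F\neq K_4$ in $\cF$ is $3$-colourable, so $\zeta^{t(F)}\hom(F,H_1)=\Theta(R^{1+\alpha t(F)})$.

A \textit{paw} is a $3$-cycle with a pendant edge. Give the edges of its $3$-cycle weight $R^{-40}$. Let $H_2$ consist of $R$ disjoint copies of the graph formed by joining the leaves of two paws. Let $H_3$ consist of $R$ paws and one further vertex joined to all their leaves. For these two graphs take $\zeta=R^{100+\alpha}$, where $0\leq\alpha\leq2$.

An edge of $F$ that lies in a $3$-cycle must map to an edge of weight $R^{-40}$. For $F\neq K_4,F_6$ there are exactly $\frac52t(F)$ such edges, while $F_6$ has $\frac52t(F_6)+1$. There are $O(R^{16})$ colourings in all. Hence those which send more than $\frac52t(F)$ edges to edges of weight $R^{-40}$ contribute $O(R^{16+12-40})=o(1)$ to $\zeta^{t(F)}\hom(F,H)$. Every other colouring contributes $R^{\alpha t(F)}$. In such a colouring, both tips of each diamond map to the vertex of degree $3$ in one paw, and their neighbours outside the diamond map to the leaf of that paw.

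There are no such colourings of $F_6$ or $F_8$. For $H_2$, each of $K_{3,3}$, $F_{10}$, $F_{14}$ and $F_{16}$ has $\Theta(R)$ of them. For $H_3$, the respective numbers are $\Theta(R^3)$, $0$, $\Theta(R)$ and $\Theta(R^3)$. The table gives the resulting exponent of $R$ in \eqref{eq:score}, with a dash where \eqref{eq:score} tends to $0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cccccc}
H&\alpha&K_{3,3}&F_6&F_8&F_{10}&F_{14}&F_{16}\\\hline
H_1&1/8&1/6&\mathbf{5/24}&3/16&3/20&1/8&7/64\\
H_1&1&1/6&1/2&\mathbf{5/8}&1/2&1/2&7/16\\
H_2&1/2&1/6&-&-&\mathbf{3/10}&2/7&1/4\\
H_2&2&1/6&-&-&9/10&\mathbf{13/14}&13/16\\
H_3&1&1/2&-&-&-&1/2&\mathbf{9/16}
\end{array}
\]
In each row the bold entry is strictly the largest, so the lemma follows on taking $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Take the weighted graph given by Lemma \ref{lem:examples}. By dividing vertices into twins, we may assume that it has at least $|F||G|$ vertices for every $G\in\mathcal G$. The strict inequalities of the lemma continue to hold on a non-empty open set of positive weightings $H$ of this vertex set. By Theorem \ref{thm:main},
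\[
\hom(F,H)^{|G|}\geq\hom(G,H)^{|F|}
\]
throughout this set, for every $G\in\mathcal G$.

The two sides are polynomials in the weights. They count colourings of $|G|$ disjoint copies of $F$ and of $|F|$ disjoint copies of $G$, and these two graphs are not isomorphic. The monomials which are square-free in the vertex weights come from injective maps, and each of them determines the graph up to isomorphism. So the polynomials differ. Hence some weighting in the open set makes all of these finitely many inequalities strict.
\end{proof}

\section{Conclusion}
We have shown that, for every $H$, one of the seven graphs in $\cF$ maximises $\hom(G,H)^{1/|G|}$ over all cubic graphs, and that $\cF$ is the unique minimal finite list of connected graphs with this property. The same list serves for weighted graphs $H$, and so for the partition function of every finite spin system with non-negative symmetric pair interactions.

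The proof applies \eqref{eq:excess} only to $K_{3,3}$, $F_8$, $F_{10}$, $F_{14}$ and $F_{16}$. If $G$ has no component $K_4$ or $F_6$, then the maximum in Theorem \ref{thm:main} may therefore be restricted to these five graphs. We have not determined all cases of equality, and it would be interesting to know for which $H$ the optimal connected graph is unique.

Our argument says nothing about Conjecture \ref{conj:finite} for $d\geq4$. It relies on the fact that contracting a triangle in a cubic graph produces another vertex of degree $3$. In a $d$-regular graph the new vertex has degree $3d-6$, which exceeds $d$ as soon as $d\geq4$.

\end{document}
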